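\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\ii{\mathrm i}
\newcommand\re{\operatorname{Re}}
\newcommand\one{\mathbf 1}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large RIEMANNIAN HEAT KERNEL BOUNDS FOR HIGHER ORDER\\
OPERATORS ON ARBITRARY REGIONS}

\vspace{1cm}
\begin{minipage}{0.9\linewidth}
\textsc{Abstract.} The Dirichlet heat kernel of a uniformly elliptic operator of order $2m>N$ with measurable coefficients is shown to obey a Gaussian bound in the geodesic distance on every region $\Omega\subseteq\R^N$, with constants independent of $\Omega$. The same holds for $2m=N$ if the principal coefficients are real. For uniformly continuous coefficients and strongly convex symbols we obtain the best exponential constant, with the Finsler distance, on all uniformly Lipschitz regions. A constant coefficient example shows that this sharp bound does not extend to arbitrary regions.
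\end{minipage}
\end{center}

\section{INTRODUCTION}

Let $\Omega\subseteq\R^N$ be a region, that is, a connected open set. We study the self-adjoint operator $H$ associated with the form
\[
Q(f,g)=\int_\Omega\sum_{|i|,|j|\le m}a_{i,j}(x)D^if(x)\overline{D^jg(x)}\,dx
\]
on $W_0^{m,2}(\Omega)$. The coefficients $a_{i,j}=\overline{a_{j,i}}$ are measurable, and for some $\lambda>0$ and $M,c_0\ge0$
\begin{equation}\label{garding}
|a_{i,j}|\le M,\qquad Q(f):=Q(f,f)\ge\lambda\|\nabla^mf\|_2^2-c_0\|f\|_2^2 .
\end{equation}
The coefficients with $|i|=|j|=m$ are called principal. We call $H$ homogeneous if all the others vanish and $c_0=0$. A constant is \emph{structural} if it depends only on $m,N,M,\lambda,c_0$. We write $\|\cdot\|_{m,2}$ for the Sobolev norm, $K(t,x,y)$ for the kernel of $e^{-Ht}$, and
\[ q=\frac{2m}{2m-1}. \]
Kernel bounds are asserted for each $t>0$ and almost all $(x,y)$. If $N<2m$ the kernel is continuous and they hold everywhere.

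For $N<2m$, Davies~\cite{D95} proved that
\begin{equation}\label{gauss}
|K(t,x,y)|\le c_1t^{-N/2m}\exp[-c_2\,d(x,y)^qt^{1-q}+kt]
\end{equation}
with $d(x,y)=|x-y|$. On $\R^N$ this was extended to $N=2m$ in~\cite{AT,ER}. Claire~\cite{C} added boundary decay on bounded regions.

The Euclidean distance takes no account of obstacles between $x$ and $y$. The natural replacement is the Riemannian distance
\[
d_\Omega(x,y)=\inf\{\text{length of }\gamma:\gamma\text{ is a piecewise $C^1$ path in $\Omega$ from $x$ to $y$}\},
\]
which can be used for the Dirichlet Laplacian on any region~\cite[Chapter 3]{D89}. For $m\ge2$ the usual method needs exponential weights with $m$ bounded derivatives, whereas $d_\Omega$ is only locally Lipschitz. Owen~\cite[Theorem 2.5]{O} overcame this when $\partial\Omega$ is $C^2$ with bounded curvature, and obtained~\eqref{gauss} for $N<2m$ with the distance $d_g\le d_\Omega$ defined by paths in $\overline\Omega$. His constant $k$ depends on the curvature even when $H$ is homogeneous, and he regarded boundary regularity as inherent to higher order operators~\cite[Note 1.4]{O}. We know of no later result which dispenses with it.

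Our first aim is to remove every hypothesis on the region. We make the following assumption throughout.

\begin{assumption}\label{dim}
Either $N<2m$, or $N=2m$ and the principal coefficients are real.
\end{assumption}

We prove that on \emph{every} region
\begin{equation}\label{main}
|K(t,x,y)|\le c_1t^{-N/2m}\exp[-c_2\,d_\Omega(x,y)^qt^{1-q}+kt],
\end{equation}
where $c_1,c_2,k$ are structural and $k=0$ for homogeneous operators. See Theorem~\ref{thm:main}. The restriction $N\le2m$ is needed: for $N>2m$ and $m$ even, Davies~\cite{D97} gives operators for which even the Euclidean bound fails. The proof of~\eqref{main} rests on a geometrical result, Theorem~\ref{thm:weight}. It approximates the distance by a smooth function whose derivatives may be unbounded, but are large only where the Dirichlet condition yields a Hardy inequality.

Our second aim concerns the best value of $c_2$. Let $a(x,\xi)=\sum_{|i|=|j|=m}a_{i,j}(x)\xi^{i+j}$ be the principal symbol. It is well known that~\eqref{garding} implies $a(x,\xi)\ge\lambda|\xi|^{2m}$.

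\begin{definition}
Let $\Lambda_x$ be the linear functional on homogeneous polynomials of degree $2m$ in $X\in\R^N$ such that $\Lambda_x((\xi\cdot X)^{2m})=a(x,\xi)$. The symbol is strongly convex if $\Lambda_x(p^2)\ge0$ for all $x$ and all real homogeneous $p$ of degree $m$. For continuous symbols put
\[ F(x,v)=\sup\{\xi\cdot v:a(x,\xi)\le1\}. \]
The Finsler distance $d_a(x,y)$ is the infimum of $\int F(\gamma,\gamma')$ over piecewise $C^1$ paths in $\Omega$ from $x$ to $y$.
\end{definition}

Put
\[
k_m=\Big(\sin\frac\pi{4m-2}\Big)^{1-2m},\qquad\sigma(\kappa)=(2m-1)(2m)^{-q}\kappa^{1-q},\qquad\sigma_m=\sigma(k_m).
\]
By the asymptotics of Evgrafov and Postnikov~\cite{EP}, who introduced strong convexity, the best that one can hope for is that for every $\epsilon>0$
\begin{equation}\label{sharp}
|K(t,x,y)|\le c_\epsilon t^{-N/2m}\exp[-(\sigma_m-\epsilon)d_a(x,y)^qt^{1-q}+k_\epsilon t].
\end{equation}
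Following~\cite{BD}, Barbatis~\cite{B98,B01} proved such bounds for $N<2m$ with $d_a$ replaced by smaller distances, defined by functions with $m$ bounded derivatives. These distances are also used in the recent work~\cite{BK} on symbols which are not strongly convex. On his $C^2$ regions, and for $W^{m,\infty}$ coefficients, Owen~\cite[Theorem 3.2]{O} obtained~\eqref{sharp} with $\mu^{-1/2m}d_g\le d_a$ in place of $d_a$, where $a(x,\xi)\le\mu|\xi|^{2m}$. The bound~\eqref{sharp} itself is known for $C^{m+1}$ coefficients, on $\R^N$ and on bounded $C^{m+1}$ regions; see~\cite{B99} and~\cite[Corollary 1]{B17}. Barbatis and Gazzola~\cite[Problem 2]{BG} ask, on $\R^N$, under what assumptions $d_a$ may be used.

In Theorem~\ref{thm:sharp} we prove~\eqref{sharp} for strongly convex symbols with uniformly continuous coefficients on all uniformly Lipschitz regions. In view of~\eqref{main} one might expect the condition on the region to be superfluous here too. Theorem~\ref{thm:counter} shows that it is not: in high dimensions~\eqref{sharp} fails for $(-1)^m\sum_j\partial_j^{2m}$ on a certain bounded region. We have not decided whether~\eqref{sharp} holds on all regions for the particular operator $(-\Delta)^m$.

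\section{THE HEAT KERNEL BOUND ON AN ARBITRARY REGION}

We apply the twisting method of~\cite{D95} with a larger class of weights.

\begin{definition}\label{def:weight}
A bounded real function $\psi\in C^\infty(\Omega)$ is a weight with constant $A$ if there is a measurable $\rho:\Omega\to(0,1]$ such that
\begin{gather}
|D^j\psi|\le A\rho^{1/2-|j|}\qquad(1\le|j|\le m),\label{W1}\\
\int_{\{\rho<s\}}\rho^{1-2l}|f|^2\le As\|\nabla^lf\|_2^2\qquad(1\le l\le m,\ 0<s\le1,\ f\in C_c^\infty(\Omega)).\label{W2}
\end{gather}
\end{definition}

The usual weights are those with $\rho=1$. Put $Q_\psi(f,g)=Q(e^{-\psi}f,e^\psi g)$, let $P$ be the principal part of $Q$, and let $\gamma=1/(4m(N+1))$. In this section $c$ depends only on $A$ and the structural data. The embedding $W^{1,2}(\R^N)\subseteq L^{2+2/N}$ and H\"older's inequality give
\begin{equation}\label{small}
\int_E|\nabla^lf|^2\le c|E|^{1/(N+1)}\|f\|_{m,2}^2\qquad(l<m,\ f\in W_0^{m,2}(\Omega)).
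\end{equation}

\begin{proposition}\label{prop:form}
Let $\psi$ be a weight. Then multiplication by $e^{\pm\psi}$ is bounded on $W_0^{m,2}(\Omega)$, and
\begin{equation}\label{sector}
|Q_\psi(f,g)|\le c\|f\|_{m,2}\|g\|_{m,2},\qquad\|f\|_{m,2}^2\le c\big(\re Q_\psi(f)+\kappa_0\|f\|_2^2\big),
\end{equation}
where $\kappa_0>0$ depends on the same data as $c$. If $E=\{g\ne0\}$ has measure at most $1$, then
\begin{equation}\label{lower}
|Q_\psi(f,g)-P(f,g)|\le c|E|^\gamma\|f\|_{m,2}\|g\|_{m,2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathcal Nf=\sum_{l=1}^m\rho^{1/2-l}|\nabla^{m-l}f|$. Apply~\eqref{W2} to the derivatives of $f$. For every measurable $E$ and $0<s\le1$ we get
\begin{equation}\label{Nf}
\int_E(\mathcal Nf)^2\le cs\|\nabla^mf\|_2^2+cs^{1-2m}\sum_{l<m}\int_E|\nabla^lf|^2,
\end{equation}
first on $C_c^\infty(\Omega)$ and then, by Fatou's lemma, on $W_0^{m,2}(\Omega)$.

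The function $e^{\mp\psi}D^i(e^{\pm\psi}f)-D^if$ is a linear combination of terms $D^{j_1}\psi\cdots D^{j_p}\psi\,D^{j_0}f$, where $p\ge1$, $j_1,\dots,j_p\ne0$ and $j_0+\dots+j_p=i$. By~\eqref{W1} each is at most $c\rho^{p/2-|i-j_0|}|D^{j_0}f|\le c\mathcal Nf$ in modulus. Since $e^{\pm\psi}$ is bounded and preserves $C_c^\infty(\Omega)$, the first assertion follows. Also $|D^if|\le\mathcal Nf$ for $|i|<m$, and the derivatives of $g$ vanish almost everywhere on $\{g=0\}$. Hence both $|Q_\psi(f,g)-P(f,g)|$ and $|Q(f,g)-P(f,g)|$ are at most
\[
c\int_{\{g\ne0\}}\big(\mathcal Nf\,|\nabla^mg|+|\nabla^mf|\,\mathcal Ng+\mathcal Nf\,\mathcal Ng\big).
\]
By~\eqref{Nf} and interpolation, $\|\mathcal Nf\|_2\le\epsilon\|f\|_{m,2}+c_\epsilon\|f\|_2$ for every $\epsilon>0$. Together with~\eqref{garding} this proves~\eqref{sector}. For~\eqref{lower}, insert~\eqref{small} into~\eqref{Nf} and take $s=|E|^{2\gamma}$.
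\end{proof}

The next lemma is needed only when $N=2m$. It adapts to our setting a boundedness theorem of Frehse~\cite{F}, and is proved by truncation in the manner of De Giorgi.

\begin{lemma}\label{lem:critical}
Let $N=2m$. Suppose that $u\in W_0^{m,2}(\Omega)$, that $\|u\|_{m,2}\le1$, and that
\[ |P(u,v)|\le|\{v\ne0\}|^\gamma\|v\|_{m,2} \]
for all real $v\in W_0^{m,2}(\Omega)$ with $|\{v\ne0\}|\le1$. Then $\|u\|_\infty\le c$.
\end{lemma}

\begin{proof}
Since $P$ has real coefficients, it suffices to bound a real $u$ from above. We use the Sobolev inequalities $\|\nabla^jf\|_{N/j}\le c\|f\|_{m,2}$, $1\le j\le m$. Put
\[ V(k)=|\{u>k\}|,\qquad Y(k)=\sum_{j=1}^m\|\nabla^ju\|_{L^{N/j}(\{u>k\})}. \]
After dividing $u$ by a constant we have $V(1),Y(1)\le1$. We claim that, for a large structural integer $J$, the inequalities $V(k)^\gamma,Y(k)\le y\le1$ at a level $k\ge1$ imply the same inequalities with $y/2$ at the level $k+J(J+1)y$. Iteration then gives $u\le1+2J(J+1)$.

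Let $h=Jy$. The Sobolev and H\"older inequalities give $\|(u-k)_+\|_N\le cV(k)^{1/N}y$, so
\begin{equation}\label{Vk}
V(k+h)\le cJ^{-N}V(k).
\end{equation}
For some $l\in\{k+h,\dots,k+Jh\}$ the layer $E=\{l<u\le l+h\}$ satisfies $\|\nabla^mu\|_{L^2(E)}\le J^{-1/2}y$. Fix a smooth real $G$ with $G=0$ on $(-\infty,0]$ and $G'=1$ on $[1,\infty)$, and put $v=hG((u-l)/h)$. The derivatives of $v$ of order $m$ are sums of terms
\[ h^{1-p}G^{(p)}((u-l)/h)\,D^{j_1}u\cdots D^{j_p}u,\qquad|j_1|+\dots+|j_p|=m,\quad j_r\ne0. \]
H\"older's inequality and approximation of $u$ by test functions show that $v\in W_0^{m,2}(\Omega)$ and
\[ \|\nabla^mv\|_{L^2(E)}\le cJ^{-1/2}y+c\sum_{p=2}^mh^{1-p}y^p\le cJ^{-1/2}y. \]
The derivatives of $v$ of positive order vanish on $\{u\le l\}$ and agree with those of $u$ on $\{u>l+h\}$. Thus $|P(v,v)-P(u,v)|\le cy^2/J$. For large $J$, \eqref{garding}, \eqref{small} and~\eqref{Vk} give $\|v\|_{m,2}^2\le cP(v,v)$, and therefore
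\[ \|v\|_{m,2}^2\le cJ^{-1}y^2+cJ^{-N\gamma}y\|v\|_{m,2}. \]
Hence $Y(l+h)\le c\|v\|_{m,2}\le y/2$ for large $J$. With~\eqref{Vk} this proves the claim.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\psi$ be a weight, and suppose that $\re Q_\psi(f)\ge-\kappa\|f\|_2^2$ for all $f$, where $\kappa\ge0$. Then for $t\ge1$ the kernel exists and
\[ |K(t,x,y)|\le c\exp[\psi(y)-\psi(x)+\kappa t]. \]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:form}, $Q_\psi$ is a closed sectorial form with operator $H_\psi=e^\psi He^{-\psi}$. The standard estimates for holomorphic semigroups show that $u=e^{-H_\psi/2}f$ satisfies $\|u\|_2+\|H_\psi u\|_2\le c\|f\|_2$, and so $\|u\|_{m,2}\le c\|f\|_2$ by~\eqref{sector}. It follows that $\|u\|_\infty\le c\|f\|_2$. For $N<2m$ this is Sobolev's theorem. For $N=2m$ it comes from Lemma~\ref{lem:critical}, because
\[ P(u,v)=\langle H_\psi u,v\rangle-(Q_\psi-P)(u,v) \]
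can be estimated by~\eqref{small} and~\eqref{lower}. The same applies to $H_\psi^*=H_{-\psi}$. Since $\|e^{-H_\psi(t-1)}\|\le e^{\kappa t}$ on $L^2$, the operator $e^{-H_\psi t}$ maps $L^1$ to $L^\infty$ with norm at most $ce^{\kappa t}$.
\end{proof}

For $\alpha>0$ let $H^\alpha$ be the operator on $\alpha\Omega$ with coefficients $\alpha^{|i|+|j|-2m}a_{i,j}(x/\alpha)$. It satisfies~\eqref{garding} with unchanged constants if $\alpha\ge1$, and for all $\alpha>0$ if $H$ is homogeneous. Its kernel is related to $K$ by
\begin{equation}\label{dilate}
K(t,x,y)=\alpha^NK^\alpha(\alpha^{2m}t,\alpha x,\alpha y).
\end{equation}
We also record the elementary identity
\begin{equation}\label{young}
\max_{\alpha\ge0}(\alpha d-\kappa\alpha^{2m}t)=\sigma(\kappa)d^qt^{1-q}\qquad(d\ge0).
\end{equation}

\begin{lemma}\label{lem:opt}
Let $\kappa'>\kappa>0$ and $d,\alpha_1\ge0$. Suppose that $|K(t,x,y)|\le c\alpha^N\exp[-\alpha d+\kappa\alpha^{2m}t]$ for all $\alpha\ge\max(\alpha_1,t^{-1/2m})$. Then
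\[ |K(t,x,y)|\le c't^{-N/2m}\exp[-\sigma(\kappa')d^qt^{1-q}+\kappa'\alpha_1^{2m}t], \]
where $c'$ depends only on $c,\kappa,\kappa',m,N$.
\end{lemma}

\begin{proof}
Use $\alpha^N\le c''t^{-N/2m}\exp[(\kappa'-\kappa)\alpha^{2m}t]$. Then take for $\alpha$ the largest of $\alpha_1$, $t^{-1/2m}$ and the maximiser in~\eqref{young} for $\kappa'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^N$ be any region and let $H$ satisfy~\eqref{garding} and Assumption~\ref{dim}. There are structural constants $c_1,c_2>0$ and $k\ge0$ such that
\[ |K(t,x,y)|\le c_1t^{-N/2m}\exp[-c_2\,d_\Omega(x,y)^{2m/(2m-1)}t^{-1/(2m-1)}+kt] \]
for all $t>0$. If $H$ is homogeneous then one may take $k=0$.
\end{theorem}

\begin{proof}
Let $\phi=\min(n,d_\Omega(y_0,\cdot))$. Theorem~\ref{thm:weight} gives a weight $\psi$ whose constant, and whose distance $\|\psi-\phi\|_\infty$ from $\phi$, are bounded in terms of $m$ and $N$. Apply Lemma~\ref{lem:kernel} with $\kappa=\kappa_0$. Letting $n\to\infty$, and $y_0\to y$ within a countable dense set, we obtain
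\[ |K(t,x,y)|\le c\exp[-d_\Omega(x,y)+\kappa_0t]\qquad(t\ge1). \]
The constants are structural, so this holds for $H^\alpha$ as well. Now use~\eqref{dilate} and Lemma~\ref{lem:opt}, with $\alpha_1=1$ in general and $\alpha_1=0$ in the homogeneous case.
\end{proof}

\section{SHARP CONSTANTS ON LIPSCHITZ REGIONS}

In this section the symbol is strongly convex and the principal coefficients are uniformly continuous on $\Omega$ for the Euclidean distance. The first lemma is due to Evgrafov and Postnikov~\cite{EP}; we include the short proof.

\begin{lemma}\label{lem:EP}
The function $a(x,\cdot)$ is convex, and $\re a(x,\xi+\ii\eta)\ge-k_ma(x,\eta)$ for $\xi,\eta\in\R^N$.
\end{lemma}

\begin{proof}
The second derivative in the direction $\eta$ is a positive multiple of $\Lambda_x((\xi\cdot X)^{2m-2}(\eta\cdot X)^2)\ge0$. The critical points of $s\mapsto\re(s+\ii)^{2m}$ are $s=\cot\theta$ with $\cos(2m-1)\theta=0$. The critical values have modulus $|\sin\theta|^{1-2m}$, and the minimum is $-k_m$. Thus the binary form $\re(s+\ii r)^{2m}+k_mr^{2m}$ is non-negative, and so is a sum of squares. Substitute $s=\xi\cdot X$, $r=\eta\cdot X$ and apply $\Lambda_x$.
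\end{proof}

Let $\Omega_\delta$ be the open $\delta$-neighbourhood of $\Omega$. For $z\in\Omega_\delta$ put
\[ F_\delta(z,v)=\inf\{F(x,v):x\in\Omega,\ |x-z|<\delta\}, \]
and let $d_{a,\delta}$ be the distance defined by $F_\delta$ and paths in $\Omega_\delta$. The following is a version of the estimate in~\cite{B01}, with the explicit dependence on scale that we need.

\begin{proposition}\label{prop:delta}
Let $\Omega$ be any region. For $\epsilon>0$ there exist $c_\epsilon,k_\epsilon$ such that for all $\delta,t>0$
\[ |K(t,x,y)|\le c_\epsilon t^{-N/2m}\exp[-(\sigma_m-\epsilon)d_{a,\delta}(x,y)^qt^{1-q}+k_\epsilon(1+\delta^{-2m})t]. \]
\end{proposition}

\begin{proof}
Let $R\ge1$. Suppose first that $\delta\ge2R^2$, that the non-principal coefficients are bounded by $1/R$, and that the principal ones differ by at most $1/R$ at points a distance at most $R$ apart. Constants $c$ are structural.

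Let $\phi=\min(n,d_{a,\delta}(y_0,\cdot))$. For each $x\in\Omega$ we have $|\phi(z)-\phi(z')|\le F(x,z-z')$ on the ball $B(x;\delta)$. Let $\psi$ be the mollification of $\phi$ at radius $R^2$. On $\Omega_{R^2}$,
\[ |\psi-\phi|\le cR^2,\qquad|D^j\psi|\le cR^{2-2|j|}\quad(1\le|j|\le m), \]
so $\psi$ is a weight with structural constant. For $x\in\Omega$ we have $\nabla\psi(x)\cdot v\le F(x,v)$ for all $v$, and hence $a(x,\nabla\psi(x))\le1$ by convexity.

Choose real smooth $\chi_\nu$ with $\sum\chi_\nu^2=1$ and $|D^j\chi_\nu|\le cR^{-|j|}$, whose supports have diameter at most $R$ and bounded overlap. For each support meeting $\Omega$ choose $x_\nu$ in the intersection and put $\eta_\nu=\nabla\psi(x_\nu)$. Let $f\in C_c^\infty(\Omega)$. By Leibniz' rule, $Q_\psi(f)$ differs from $\sum Q_\psi(\chi_\nu f)$ by at most $cR^{-1}\|f\|_{m,2}^2$. With a further error of this size we may drop the non-principal coefficients and the higher derivatives of $\psi$, and freeze $a_{i,j}$ and $\nabla\psi$ at $x_\nu$. By Plancherel's theorem and Lemma~\ref{lem:EP},
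\begin{align*}
\re Q_\psi(f)&\ge\sum_\nu\int\re a(x_\nu,\xi+\ii\eta_\nu)|\widehat{\chi_\nu f}(\xi)|^2d\xi-cR^{-1}\|f\|_{m,2}^2\\
&\ge-k_m\|f\|_2^2-cR^{-1}\|f\|_{m,2}^2.
\end{align*}
Using~\eqref{sector} on the last term we get $\re Q_\psi(f)\ge-(k_m+c/R)\|f\|_2^2$. As in Theorem~\ref{thm:main}, it follows that
\[ |K(t,x,y)|\le c_R\exp[-d_{a,\delta}(x,y)+(k_m+c/R)t]\qquad(t\ge1). \]
In general, our initial suppositions hold for $H^\alpha$ and $\alpha\delta$ once $\alpha\ge\alpha_1=C_R(1+\delta^{-1})$, with $C_R$ independent of $\delta$. Take $R$ large and apply~\eqref{dilate} and Lemma~\ref{lem:opt}.
\end{proof}

By a uniformly Lipschitz region we mean one with the following uniform cone property.

\begin{condition}\label{cone}
There are $r,\theta\in(0,1)$, and for each $p\in\R^N$ a unit vector $e_p$, such that $B(z+se_p;\theta s)\subseteq\Omega$ whenever $z\in\Omega\cap B(p;r)$ and $0<s<r$.
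\end{condition}

This covers $\R^N$, bounded Lipschitz regions, Lipschitz epigraphs, and the regions with interior and exterior balls of fixed radius used in~\cite[Section 4]{O}.

\begin{lemma}\label{lem:cone}
Under Condition~\ref{cone}, $d_a\le(1+o(1))d_{a,\delta}+O(\delta)$ as $\delta\to0$, uniformly on $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Let $\{\chi_\nu\}$ be a smooth partition of unity, with bounded overlap and uniformly bounded gradients, subordinate to balls $B(p_\nu;r/2)$. Put $X=\theta^{-1}\sum\chi_\nu e_{p_\nu}$. Let $0<s<\theta r/6$ and $z=z'+w$, where $z'\in\Omega$ and $|w|<s$. Then
\[ z+sX(z)=z'+\sum_\nu\chi_\nu(z)(s\theta^{-1}e_{p_\nu}+w). \]
If the terms are added one at a time, the partial sums stay within $r/2$ of $z$, and by Condition~\ref{cone} they stay in $\Omega$. Thus $\Phi_s(z)=z+sX(z)$ maps $\Omega_s$ into $\Omega$.

Now $\Phi_\delta(z)=z+O(\delta)$ and $\Phi_\delta'=I+O(\delta)$. By uniform continuity and ellipticity, $F(\Phi_\delta(z),\Phi_\delta'(z)v)\le(1+o(1))F_\delta(z,v)$. Hence $d_a(\Phi_\delta x,\Phi_\delta y)\le(1+o(1))d_{a,\delta}(x,y)$. Finally, each $x\in\Omega$ is joined to $\Phi_\delta x$ in $\Omega$ by the segment $s\mapsto\Phi_sx$, whose length is $O(\delta)$.
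\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\Omega$ satisfy Condition~\ref{cone}. Let $H$ satisfy~\eqref{garding} and Assumption~\ref{dim}, and have uniformly continuous principal coefficients and strongly convex symbol. Then~\eqref{sharp} holds for every $\epsilon>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cone} there is $\delta_1>0$ such that $d_a^q\le(1+\epsilon)d_{a,\delta}^q+c_\epsilon\delta^q$ for $\delta\le\delta_1$. Apply Proposition~\ref{prop:delta} with $\delta=\min(\delta_1,t^{1/2m})$. Then $\delta^qt^{1-q}\le1$ and $\delta^{-2m}t\le1+\delta_1^{-2m}t$, and the result follows on renaming $\epsilon$.
\end{proof}

\begin{note}
Taking $\delta=t^{1/2m}$ in Proposition~\ref{prop:delta} shows that the constant $\sigma_m$ is valid on every region if paths may stray a distance $t^{1/2m}$ outside it.
\end{note}

\section{FAILURE OF THE SHARP CONSTANT ON AN IRREGULAR REGION}

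In this section $H=(-1)^m\sum_{j=1}^N\partial_j^{2m}$. Its symbol is strongly convex, since $\Lambda_x$ is the sum of the evaluations at the coordinate vectors, and $F$ is the $\ell^q$ norm $|\cdot|_q$.

We shall place a sequence of perforated screens across the first coordinate axis. As in the paraxial approximation of optics, that coordinate then acts as time for a heat equation in the other $n=N-1$ variables. We first show that in high dimensions this equation can carry more from one screen to the next than the Gaussian factor predicts. The passage to high powers of a one-dimensional inequality is borrowed from the theory of concentration of measure; compare~\cite{Mau}.

Let $\T=\R/2\pi m\Z$ and let $L=(-1)^m\sum_{j=1}^n\partial_{z_j}^{2m}$. Subsets of $\T^n$ are identified with periodic subsets of $\R^n$.

\begin{lemma}\label{lem:sets}
There is $N_0\ge4$ with the following property. If $N_0\le N<2m$, there are non-empty open sets $A_0,A_1\subseteq\T^n$, with boundaries of measure zero, such that $S=\one_{A_0}e^{-L}\one_{A_1}$ satisfies
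\[ \omega_0:=-\log\|S\|<\sigma_md_*^q \]
on $L^2(\T^n)$. Here $d_*$ is the $\ell^q$ distance between $A_0$ and $A_1$.
\end{lemma}

\begin{proof}
Let $m\ge6$ and $\eta=1/100$. In one variable define
\[ e^{2\phi(z)}=1+2\eta\cos(12z/m),\qquad u(z)=e^{\ii(1-6/m)z}-\eta e^{\ii(1+6/m)z}. \]
The one-dimensional operator $e^{-L_1}$ multiplies the two exponentials by $p_\mp=\exp[-(1\mp6/m)^{2m}]$. We have $p_-^2\ge1-2e^{-12}\ge1-\eta^2/4$ and $p_+\le1/8$, so
\[
\frac{\|e^\phi e^{-L_1}u\|_2^2}{\|e^\phi u\|_2^2}=\frac{p_-^2+\eta^2p_+^2-2\eta^2p_-p_+}{1-\eta^2}\ge1+\frac{\eta^2}2=:e^{4\beta}.
\]
Here $\beta>0$ is an absolute constant. Also $|\phi|<1$, $|\phi'|\le1/(4m)$ and $k_m\le(2m)^{2m}$. By~\eqref{young},
\[ \phi(z)-\phi(z')\le\sigma_m|z-z'|^q+k_m(4m)^{-2m}\le\sigma_m|z-z'|^q+\beta \]
once $4^{-m}\le\beta$. Thus $\Phi(z)=\sum_{j=1}^n\phi(z_j)$ satisfies
\[ \|e^\Phi e^{-L}e^{-\Phi}\|\ge e^{2\beta n},\qquad\Phi(z)-\Phi(z')\le\sigma_m|z-z'|_q^q+\beta n. \]
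Since $\Phi$ is real-analytic and non-constant, the $2n$ sets $E_l=\{l<\Phi<l+1\}$, $-n\le l<n$, have null boundaries and cover almost all of $\T^n$. For some pair $A_0=E_l$, $A_1=E_{l'}$ we therefore have $e^{l+1-l'}\|S\|\ge(2n)^{-2}e^{2\beta n}$. Moreover $l-l'-1\le\sigma_md_*^q+\beta n$. Hence $\|S\|\exp[\sigma_md_*^q]\ge(2n)^{-2}e^{\beta n-2}$, which exceeds $1$ for large $n$.
\end{proof}

Fix such $N,m,A_0,A_1$ and put $A_{j+2}=A_j$ for $j\in\Z$. Define the region
\[ U=\{(s,z)\in\R\times\R^n:s\notin\Z\}\cup\bigcup_{j\in\Z}\{j\}\times A_j, \]
and let $U_0$ be its image in $(\R/2\Z)\times\T^n$. Let $\theta=\pi/(4m-2)$ and $\zeta=\cot\theta+\ii$, so that $\zeta^{2m-1}=\ii k_m$ and $\re\zeta^{2m}=-k_m$. Define polynomials $b,p$ by
\[ b(\xi)=\frac{(\xi+\zeta)^{2m}-\zeta^{2m}}{2mk_m}=\ii\xi\,p(\xi). \]
Then $p(0)=1$, and $\re b\ge0$ on $\R$ by the proof of Lemma~\ref{lem:EP}. The zeros of $p$ are simple. None is real, because a real zero would satisfy $\xi+\zeta=-\overline\zeta$, whereas $\zeta^{2m}$ is not real. With $D_s=-\ii\partial_s$ and $h>0$, the expression
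\[ h^{-1}b(hD_s)+L=\partial_s\,p(hD_s)+L \]
defines closed sectorial forms on $W_0^{m,2}(U)$ and $W_0^{m,2}(U_0)$. Let $B_h$ and $B_h^0$ be the corresponding operators.

\begin{lemma}\label{lem:limit}
Let $h\to0$ along a sequence, and let $u_h$ and $B_h^0u_h$ be bounded in $L^2(U_0)$. Along a subsequence, $u_h\to u$ in norm and $B_h^0u_h\to f$ weakly. On each interval $I=(j,j+1)$ the function $u$ belongs to $C(\overline I;L^2(\T^n))$, and
\begin{equation}\label{limit}
\partial_su+Lu=f\quad\text{on }I,\qquad u(j+)=\one_{A_j}u(j-).
\end{equation}
\end{lemma}

\begin{proof}
Expanding $\re\langle B_h^0u_h,u_h\rangle$ in Fourier series gives
\begin{equation}\label{energy}
\sum_{\xi,\eta}\Big(1+h^{-1}\re b(h\xi)+\sum_l\eta_l^{2m}\Big)|\hat u_h(\xi,\eta)|^2\le c.
\end{equation}
So $u_h$ is bounded in $L^2(I;W^{m,2}(\T^n))$. For compactness it is enough to show that each Fourier coefficient $w_h(s)$ of $u_h$ with respect to $z$ is precompact in $L^2(I)$. By~\eqref{energy} and the Schwarz inequality,
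\[ h\|w_h\|_\infty^2\le ch\sum_{\xi\in\pi\Z}(1+h^{-1}\re b(h\xi))^{-1}\longrightarrow0. \]
Indeed, comparison with Riemann sums bounds the upper limit by $c\int_\R(1+R\re b)^{-1}$ for every $R>0$.

On $I$ the function $p(hD_s)w_h$ is bounded as a distribution and has derivative bounded in $L^2$. It is therefore bounded in $W^{1,2}(I)$. Extend it boundedly to $W^{1,2}(\R)$ and apply the uniformly bounded multiplier $p(hD_s)^{-1}$. This gives $w_h=\tilde w_h+y_h$, where $\tilde w_h$ is bounded in $W^{1,2}(I)$ and $p(hD_s)y_h=0$. Thus $y_h$ is a combination of $2m-1$ exponentials $e_l$, each equal to $1$ at one end of $I$ and decaying from it on the scale $h$. The Gram matrix of the $h^{-1/2}e_l$ has an invertible limit, so $\|y_h\|_1\le ch^{1/2}\|y_h\|_2\le ch^{1/2}$. Hence $\|y_h\|_2^2\le\|y_h\|_\infty\|y_h\|_1\to0$, and compactness follows.

Testing against $C_c^\infty(U_0)$ shows that $\partial_su+Lu=f$ in $U_0$. Since $u\in L^2(I;W^{m,2})$ and $\partial_su\in L^2(I;W^{-m,2})$, we get the stated continuity. The equation also shows that $u(j+)=u(j-)$ on $A_j$.

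It remains to prove that $\langle u(j+),g\rangle=0$ for $g\in C_c^\infty(\T^n\setminus\overline{A_j})$. Now let $w_h(s)=\langle u_h(s),g\rangle$ and $w(s)=\langle u(s),g\rangle$. The derivatives of $w_h$ of order less than $m$ vanish at $j$, and $h^{-1}b(hD_s)w_h\to w'$ weakly in $L^2(I)$. The polynomial $\overline b$ with conjugate coefficients vanishes at $0$ and at the $m$ distinct points $\xi_l=\overline\zeta(e^{\ii\pi l/m}-1)$, $1\le l\le m$, whose imaginary parts $1+|\zeta|\sin(\pi l/m-\theta)$ are positive. Solving a Vandermonde system, we find
\[ Y(s)=1+\sum_{l=1}^mc_le^{\ii\xi_ls} \]
whose derivatives of order less than $m$ vanish at $0$. Let $\chi$ be real and smooth, equal to $1$ near $j$ and to $0$ near $j+1$, and put $v_h(s)=\chi(s)Y((s-j)/h)$. Then $v_h\to\chi$ and $h^{-1}\overline b(hD_s)v_h\to-\chi'$ in $L^2(I)$. Integration by parts produces no boundary terms, so
\[ \langle h^{-1}b(hD_s)w_h,v_h\rangle=\langle w_h,h^{-1}\overline b(hD_s)v_h\rangle. \]
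In the limit $\int_Iw'\chi=-\int_Iw\chi'$, that is, $w(j+)=0$.
\end{proof}

\begin{lemma}\label{lem:spec}
The distance from $\omega_0$ to the spectrum of $B_h$ tends to zero with $h$.
\end{lemma}

\begin{proof}
Suppose that $u$ satisfies~\eqref{limit} with $f=\omega u+f_0$, where $f_0=0$ for $0<s<1$. Duhamel's formula and periodicity give
\begin{equation}\label{mono}
(1-e^{2\omega}SS^*)u(0+)=\one_{A_0}\int_1^2e^{(2-s)(\omega-L)}f_0(s)\,ds.
\end{equation}
Since $S$ is compact, $1-e^{2\omega}SS^*$ is invertible on the circle $|\omega-\omega_0|=r$ for all small $r>0$. Suppose that, along a sequence $h\to0$, the closed disc contains no spectrum of $B_h^0$. Then the resolvents are uniformly bounded on the circle. Otherwise Lemma~\ref{lem:limit} would give a solution of norm one with $f_0=0$ and $\omega$ on the circle, contrary to~\eqref{mono}. By the maximum principle they are also uniformly bounded at $\omega_0$.

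Choose $g\ne0$ with $SS^*g=e^{-2\omega_0}g$, and note that $g=\one_{A_0}g$. Put $f_0(s)=g$ for $1<s<2$. Lemma~\ref{lem:limit}, applied to $(B_h^0-\omega_0)^{-1}f_0$, gives~\eqref{mono} with $\omega=\omega_0$. The inner product of the left side with $g$ is zero, while that of the right side is positive. This is a contradiction.

Since $B_h^0$ has compact resolvent, for all small $h$ it has an eigenvalue $\omega$ in the disc. Lift the eigenfunction to a periodic function $u$ on $U$ and put $u_R(x)=\chi(x/R)u(x)$, where $0\ne\chi\in C_c^\infty(\R^N)$. Then $u_R\in W_0^{m,2}(U)$ and $\|u_R\|_2$ is of exact order $R^{N/2}$. By Leibniz' rule $(B_h-\omega)u_R$ is $O(R^{N/2-1})$ in $W^{-m,2}(U)$. A resolvent of $B_h$ is bounded from $W^{-m,2}(U)$ to $L^2(U)$, so $\omega$ lies in the spectrum of $B_h$.
\end{proof}

For $\epsilon\in(0,1)$ and a region $V$, let $\mathcal C_\epsilon(V,t)\in[0,\infty]$ be the least $c$ for which the kernel and the Finsler distance of $H$ on $V$ satisfy
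\begin{equation}\label{false}
|K(t,x,x')|\le ct^{-N/2m}\exp[-(1-\epsilon)\sigma_md_a(x,x')^qt^{1-q}].
\end{equation}
By~\eqref{dilate}, $\mathcal C_\epsilon(\alpha V,\alpha^{2m}t)=\mathcal C_\epsilon(V,t)$.

\begin{proposition}\label{prop:periodic}
There exist a region $U'$ and $\epsilon\in(0,1)$ with $\sup_t\mathcal C_\epsilon(U',t)=\infty$.
\end{proposition}

\begin{proof}
Let $h$ be small, $\epsilon=h^2$ and $\tau=h^{2m-1}/(2mk_m)$. Stretching $s$ by the factor $\tau^{-1/2m}$ turns $H_\tau=\tau D_s^{2m}+L$ on $U$ into $H$ on a region $U'$, and preserves the Finsler distance. If the supremum is finite, then~\eqref{false} holds for the kernel $K$ and distance $d_a$ of $H_\tau$, with $c$ independent of $t$.

We have $B_h=e^{-\ii\zeta s/h}H_\tau e^{\ii\zeta s/h}-\tau(\zeta/h)^{2m}$, so the kernel of $e^{-B_ht}$ has modulus
\begin{equation}\label{Bkernel}
|K(t,x,x')|\exp\Big[\frac{s-s'}h-\frac t{2mh}\Big],\qquad x=(s,z),\quad x'=(s',z').
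\end{equation}
(The conjugation is justified on compactly supported data by applying~\eqref{sector} to bounded weights approximating $s/h$.)

A path in $U$ from $\{s=j\}$ to $\{s=j+1\}$ has Finsler length at least $\ell$, where
\[ \ell^q=\tau^{1-q}+d_*^q=\tau^{1-q}(1+qh\sigma_md_*^q). \]
Thus $s-s'\le2+d_a/\ell$. By~\eqref{young} with $\alpha=1/(\ell h)$,
\[
\frac{s-s'}h-(1-2\epsilon)\sigma_md_a^qt^{1-q}\le\frac2h+(1-2\epsilon)^{1-2m}k_m(\ell h)^{-2m}t=\frac2h+\Big(\frac1{2mh}-\Gamma_h\Big)t,
\]
where
\[ \Gamma_h=\frac{1-[(1-2h^2)(1+qh\sigma_md_*^q)]^{1-2m}}{2mh}. \]
Hence~\eqref{Bkernel} is at most $c_he^{-\Gamma_ht}t^{-N/2m}\exp[-\epsilon\sigma_md_a^qt^{1-q}]$. Since $d_a$ dominates a multiple of $|x-x'|$, Schur's test gives $\|e^{-B_ht}\|\le c_h'e^{-\Gamma_ht}$. The spectrum of $B_h$ therefore lies in $\{\re\omega\ge\Gamma_h\}$. But $\Gamma_h\to\sigma_md_*^q>\omega_0$ as $h\to0$, so for small $h$ this contradicts Lemma~\ref{lem:spec}.
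\end{proof}

To defeat the factor $e^{k_\epsilon t}$ as well, we assemble small copies of pieces of $U'$.

\begin{theorem}\label{thm:counter}
Let $N_0\le N<2m$ and $H=(-1)^m\sum_j\partial_j^{2m}$. There exist a bounded region $\Omega\subseteq\R^N$ and $\epsilon>0$ such that~\eqref{sharp} is false for every choice of $c_\epsilon$ and $k_\epsilon$.
\end{theorem}

\begin{proof}
Take $\epsilon$ from Proposition~\ref{prop:periodic}. We claim that $\mathcal C_\epsilon(V,t)\le\liminf_l\mathcal C_\epsilon(V_l,t)$ for regions $V,V_l$ in each of two cases:
\begin{enumerate}
\item[(i)] the $V_l$ increase to $V$;
\item[(ii)] $V$ is bounded and smooth, $p\in\partial V$, $V\subseteq V_l$ and $V_l\cap\partial V\subseteq B(p;1/l)$.
\end{enumerate}
Let $f\in C_c^\infty(V)$ and $\omega\notin[0,\infty)$. The functions $(H_{V_l}-\omega)^{-1}f$ are bounded in $W^{m,2}(\R^N)$. The restriction to $V$ of any weak limit lies in $W_0^{m,2}(V)$; in case (ii) this is because its traces vanish on $\partial V\setminus\{p\}$. It solves the equation in $V$, so it equals $(H_V-\omega)^{-1}f$. By Cauchy's formula the heat kernels converge weakly on $V\times V$. Moreover the distance in $V_l$ between points of $V\cap V_l$ is at least their distance in $V$ minus $O(1/l)$. This is trivial in case (i). In case (ii), the part of a path between its first and last visits to $B(p;1/l)$ can be replaced by a path in $V$ of length $O(1/l)$. The claim follows.

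Exhaust $U'$ by bounded smooth regions. By (i), for each integer $\nu\ge1$ there are such a region $W_\nu$ and a time $t_\nu$ with $\mathcal C_\epsilon(W_\nu,t_\nu)>\nu$. After dilation and translation, $t_\nu\le1$ and the $W_\nu$ lie in disjoint closed balls in $B(0;1)\setminus\{0\}$ which converge to the origin. Choose $p_\nu$ on the outer boundary of $W_\nu$. By (ii) there is $r_\nu>0$ such that $\mathcal C_\epsilon(\Omega,t_\nu)>\nu$ for every region $\Omega\supseteq W_\nu$ with $\Omega\cap\partial W_\nu\subseteq B(p_\nu;r_\nu)$.

Remove from $B(0;1)$ the origin and all the sets $\partial W_\nu\setminus B(p_\nu;r_\nu)$. The remainder is open, and one component $\Omega$ contains every $W_\nu$. Then $\mathcal C_\epsilon(\Omega,t)$ is unbounded on $0<t\le1$, so~\eqref{sharp} fails with $\epsilon\sigma_m$ in place of $\epsilon$.
\end{proof}

\section{A SMOOTH SUBSTITUTE FOR THE RIEMANNIAN DISTANCE OF AN ARBITRARY REGION}

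It remains to prove the geometrical result used in Theorem~\ref{thm:main}. The argument uses nothing from the earlier sections except Definition~\ref{def:weight}, and all constants depend only on $m$ and $N$.

We decompose a Lipschitz function into dyadic scales, and at each scale remove its oscillation wherever most segments avoid the complement of $\Omega$. Elsewhere we leave it alone, since there the Dirichlet condition gives a Poincar\'e inequality. The construction is related to the Whitney regularisation of distance~\cite[Chapter VI]{S}. The division of cubes into two classes is in the spirit of the negligible sets of Molchanov and Maz'ya~\cite{Maz}, and the use of segments recalls the mean distance of Davies~\cite[Section 1.5]{D89}.

\begin{definition}
For an open cube $C\subseteq\R^N$, let $\Theta(C)$ be the proportion, in Lebesgue measure, of pairs $(x,y)\in C\times C$ for which the segment $[x,y]$ is not contained in $\Omega$.
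\end{definition}

\begin{lemma}\label{lem:poincare}
If $C$ has side $r$, $1\le l\le m$ and $f\in C_c^\infty(\Omega)$, then
\[ \Theta(C)^l\int_C|f|^2\le cr^{2l}\int_C|\nabla^lf|^2. \]
\end{lemma}

\begin{proof}
Let $f_C$ be the mean of $f$ on $C$. If $[x,y]\not\subseteq\Omega$ then $f$ vanishes somewhere on the segment, so
\[ |f_C|^2\le2|f(x)-f_C|^2+2Nr^2\int_0^1|\nabla f((1-s)x+sy)|^2ds. \]
For each $s$ we have $\iint_{C\times C}|\nabla f((1-s)x+sy)|^2\le2^N|C|\int_C|\nabla f|^2$, as one sees by integrating first in the variable with the larger coefficient. Integrate over the pairs in question and use the ordinary Poincar\'e inequality. This gives $\Theta(C)|C||f_C|^2\le cr^2\int_C|\nabla f|^2$. A second use of the Poincar\'e inequality proves the case $l=1$. The general case follows by applying this to the derivatives of $f$.
\end{proof}

Fix $0\le\chi\in C_c^\infty((-1,1)^N)$ whose integer translates sum to $1$. For $k\ge0$, $r_k=2^{-k}$ and $z\in r_k\Z^N$ put
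\[ \chi_{k,z}(x)=\chi((x-z)/r_k),\qquad C_{k,z}=z+(-2r_k,2r_k)^N. \]
Call $(k,z)$ \emph{clear} if $\Theta(C_{k,z})<\frac124^{-N}$, and \emph{blocked} otherwise. Let $T_k$ be the union of the supports of the $\chi_{k,z}$ with $(k,z)$ blocked; it is a closed set. The cubes of one generation have bounded overlap, so Lemma~\ref{lem:poincare} gives
\begin{equation}\label{Tk}
\int_{T_k}|f|^2\le cr_k^{2l}\|\nabla^lf\|_2^2\qquad(1\le l\le m,\ f\in C_c^\infty(\Omega)).
\end{equation}
If $(k,z)$ is clear, Fubini's theorem provides a point $p_{k,z}\in C_{k,z}$, necessarily in $\Omega$, such that
\begin{equation}\label{sees}
|\{y\in C_{k,z}:[p_{k,z},y]\not\subseteq\Omega\}|<\tfrac12r_k^N.
\end{equation}

\begin{lemma}\label{lem:near}
Let $(k,z)$ and $(k',z')$ be clear, with $k'\in\{k,k+1\}$. If the supports of $\chi_{k,z}$ and $\chi_{k',z'}$ meet, then $d_\Omega(p_{k,z},p_{k',z'})\le cr_k$.
\end{lemma}

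\begin{proof}
Both cubes contain the cube of side $r_k$ centred at a common point of the supports. By~\eqref{sees}, some point of that cube is joined to both $p_{k,z}$ and $p_{k',z'}$ by segments in $\Omega$.
\end{proof}

\begin{theorem}\label{thm:weight}
There is a constant $A$, depending only on $m$ and $N$, with the following property. Let $\Omega$ be any region, and let $\phi:\Omega\to\R$ be bounded and satisfy $|\phi(x)-\phi(y)|\le d_\Omega(x,y)$. Then there is a weight $\psi$ with constant $A$ such that $\|\psi-\phi\|_\infty\le A$.
\end{theorem}

\begin{proof}
Define smooth functions on $\R^N$ by
\[
\phi_k=\sum_z\phi(p_{k,z})\chi_{k,z},\qquad
g_k=\sum_{z,z'}\big(\phi(p_{k+1,z'})-\phi(p_{k,z})\big)\chi_{k,z}\chi_{k+1,z'},
\]
where only clear indices occur in the sums. Lemma~\ref{lem:near} shows that
\begin{equation}\label{gk}
|D^jg_k|\le cr_k^{1-|j|}\quad\text{on }\R^N\qquad(0\le|j|\le m).
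\end{equation}
Off $T_k$ the clear $\chi_{k,z}$ sum to $1$. Subtracting one of the values $\phi(p_{k,z})$ which occur at a given point, and using Lemma~\ref{lem:near} again, we get
\begin{equation}\label{phik}
|D^j\phi_k|\le cr_k^{1-|j|}\quad\text{off }T_k\qquad(1\le|j|\le m).
\end{equation}
For the same reason,
\begin{equation}\label{tele}
g_k=\phi_{k+1}-\phi_k\quad\text{off }T_k\cup T_{k+1}.
\end{equation}

Put
\[ \psi=\phi-\sum_{k=0}^\infty g_k. \]
By~\eqref{gk}, $\|\psi-\phi\|_\infty\le c$. Let $x\in\Omega$, and let $B$ be a ball about $x$ with closure in $\Omega$. There is $n$ such that for $k\ge n$ every $C_{k,z}$ meeting $B$ lies in $\Omega$. For these $k$ the set $T_k$ misses $B$, and $|\phi_k-\phi|\le cr_k$ on $B$. By~\eqref{tele},
\[ \psi=\phi_n-\sum_{k<n}g_k\quad\text{on }B. \]
Hence $\psi$ is smooth on $\Omega$. We also see that
\[ \rho(x)=\min\big(\{1\}\cup\{r_k:x\in T_k\}\big) \]
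is well defined and positive.

Fix $j$ with $1\le|j|\le m$. Put $e_k=D^j\phi_k(x)$ if $x\notin T_k$, and $e_k=0$ otherwise. Then
\[ D^j\psi(x)=e_0+\sum_{k<n}\big(e_{k+1}-e_k-D^jg_k(x)\big). \]
By~\eqref{gk} and~\eqref{phik} the $k$th summand is at most $cr_k^{1-|j|}$ in modulus. By~\eqref{tele} it vanishes unless $x\in T_k\cup T_{k+1}$, in which case $r_k\ge\rho(x)$. Therefore
\[ |D^j\psi(x)|\le c\sum_{r_k\ge\rho(x)}r_k^{1/2-|j|}\le c\rho(x)^{1/2-|j|}, \]
which is~\eqref{W1}. Finally, if $\rho(x)=r_k<1$ then $x\in T_k$. So for $0<s\le1$ the estimate~\eqref{Tk} gives
\[
\int_{\{\rho<s\}}\rho^{1-2l}|f|^2\le\sum_{r_k<s}r_k^{1-2l}\int_{T_k}|f|^2\le c\sum_{r_k<s}r_k\|\nabla^lf\|_2^2\le cs\|\nabla^lf\|_2^2,
\]
which is~\eqref{W2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} P. Auscher and Ph. Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque 249 (1998).
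\bibitem{B98} G. Barbatis, Sharp heat kernel bounds and Finsler-type metrics, \emph{Quart. J. Math. Oxford} 49 (1998), 261--277.
\bibitem{B99} G. Barbatis, On the approximation of Finsler metrics on Euclidean domains, \emph{Proc. Edinburgh Math. Soc.} 42 (1999).
\bibitem{B01} G. Barbatis, Explicit estimates on the fundamental solution of higher-order parabolic equations with measurable coefficients, \emph{J. Differential Equations} 174 (2001), 442--463.
\bibitem{B17} G. Barbatis, Gaussian estimates with best constants for higher-order Schr\"odinger operators with Kato potentials, arXiv:1511.08711.
\bibitem{BD} G. Barbatis and E. B. Davies, Sharp bounds on heat kernels of higher order uniformly elliptic operators, \emph{J. Operator Theory} 36 (1996), 179--198.
\bibitem{BG} G. Barbatis and F. Gazzola, Higher order linear parabolic equations, arXiv:1212.5099.
\bibitem{BK} G. Barbatis and E. Karafylis, The fundamental solution of a family of anisotropic fourth-order parabolic equations: small-time asymptotics and related Gaussian estimates, arXiv:2610.39686.
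\bibitem{C} N. S. Claire, Gaussian upper bounds on heat kernels of uniformly elliptic operators on bounded domains, \emph{J. Operator Theory} 68 (2012), 85--100.
\bibitem{D89} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{D95} E. B. Davies, Uniformly elliptic operators with measurable coefficients, \emph{J. Funct. Anal.} 132 (1995), 141--169.
\bibitem{D97} E. B. Davies, Limits on $L^p$ regularity of self-adjoint elliptic operators, \emph{J. Differential Equations} 135 (1997), 83--102.
\bibitem{ER} A. F. M. ter Elst and D. W. Robinson, High order divergence-form elliptic operators on Lie groups, \emph{Bull. Austral. Math. Soc.} 55 (1997), 335--348.
\bibitem{EP} M. A. Evgrafov and M. M. Postnikov, Asymptotic behavior of Green's functions for parabolic and elliptic equations with constant coefficients, \emph{Math. USSR Sbornik} 11 (1970), 1--24.
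\bibitem{F} J. Frehse, On the boundedness of weak solutions of higher order nonlinear elliptic partial differential equations, \emph{Boll. Un. Mat. Ital.} (4) 3 (1970), 607--627.
\bibitem{Mau} B. Maurey, Some deviation inequalities, \emph{Geom. Funct. Anal.} 1 (1991), 188--197.
\bibitem{Maz} V. G. Maz'ya, \emph{Sobolev Spaces}, second edition, Springer, 2011.
\bibitem{O} M. P. Owen, A Riemannian off-diagonal heat kernel bound for uniformly elliptic operators, \emph{J. Operator Theory} 41 (1999), 93--120. Numbering follows arXiv:math/9803014.
\bibitem{S} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
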